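\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsfonts,cite}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\kP}{\kappa_{\mathrm P}}
\newcommand{\kL}{\kappa_{\mathrm L}}
\newcommand{\kR}{\kappa_{\mathrm{RR}}}
\newcommand{\DP}{D^{\mathrm P}}
\newcommand{\DL}{D^{\mathrm L}}
\allowdisplaybreaks

\begin{document}

\title{Quickest Change Detection Using a Shared Sensor:\\The Optimal Delay for Any Number of Sources}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
One sensor watches $M$ independent sources and can sample only one of them per time slot. At an unknown time, the density of an unknown source switches from $f_0$ to $f_1$. Sampling and alarm decisions are to be designed so that the worst-case detection delay is minimized, while the mean time to a false alarm is at least $\gamma$. The minimum delay is known to be $(\log\gamma)/I$, where $I$ is a Kullback--Leibler divergence, up to an additive term of order at most $M$. This term, which dominates once $M$ is large compared with $\log\gamma$, is determined here. The delay is written as the average of an {\it age} process, and is minimized over renewal epochs as in age-of-information problems.

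Under Pollak's criterion, the minimum delay is shown to be $(\log\gamma)/I+\kP M+O(1)$ for all $M\geq2$ and $\gamma\geq M^3$, with a remainder bounded uniformly in both parameters. It is achieved by {\it maximum-age-first} scheduling, whereas the standard round robin CUSUM rule loses a term linear in $M$. Under Lorden's criterion, the minimum delay is $(\log\gamma)/I+\kL M+O(\log(M+\log\gamma))$ with $\kL>\kP$, and it is achieved by a modified {\it round robin} rule. Both constants are given in closed form in terms of the first descending ladder variables of the log-likelihood ratio walk. Both formulas remain exact to first order whenever $\gamma/M\rightarrow\infty$.
\end{abstract}

\section{Introduction}

Many monitoring systems have more sources of data than they can observe at once. A radio listens to one band at a time, and an inspector tests one production line at a time. When one source becomes abnormal, the sensor has to find it first, and then collect enough evidence to justify an alarm. This is the problem of {\it quickest change detection with sampling control}.

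The cost of collecting evidence is well understood. For one source, the minimum delay is $(\log\gamma)/I+O(1)$ \cite{lorden71,pollak85}. For $M$ sources that share a sensor, Xu, Mei and Moustakides \cite{xmm} show that the same expression holds when $M$ is fixed, but their remainder grows linearly with $M$. This leaves open the minimum delay, even to first order, when $M$ is comparable to or larger than $\log\gamma$. That regime is the usual one in practice: one false alarm per million slots corresponds to $\log\gamma<14$.

In this paper, we determine the cost of finding the source. The idea comes from the work of Arafa, Yang, Ulukus and Poor \cite{aoi} on the {\it age-of-information} (AoI) of sources that share a sensor over an erasure channel. They cut the age curve into renewal epochs, linearize the ratio of an epoch's area to its length, and obtain threshold policies, which they combine with round robin (RR) or maximum-age-first (MAF) scheduling. We observe that detection delay is also an average age. The age of a source grows at unit rate while the source is ignored, and is multiplied by a likelihood ratio when it is sampled. A visit to a source acts as an update attempt, and a visit that misses a change acts as an erasure.

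We first treat one source with a price on its samples, and prove that no policy does better than the single-epoch calculation, apart from lower-order terms. We then pass to $M$ sources and construct matching policies. Under Pollak's criterion, this gives the minimum delay up to an additive constant that depends on neither $M$ nor $\gamma$, provided that $\gamma\geq M^3$. Under Lorden's criterion, a logarithmic remainder is left. The two criteria, which agree up to a constant for one source, turn out to differ by a term linear in $M$.

\subsection{Related Works}

Earlier works on detection with sampling control fall into two groups. The first proves optimality as $\gamma\rightarrow\infty$ with a fixed number of sources or actions \cite{xmm,xumei,gopalan,vfm,cft}. The closest to ours is \cite{xmm}, whose rule samples a source until its CUSUM statistic returns to zero and then moves to the next source. Reference \cite{cft} extends this rule to dependent sources. The second group proposes adaptive sampling rules for large $M$ \cite{lms,zhangmei}. In particular, \cite{zhangmei} ranks the sources by randomized Shiryaev--Roberts statistics, which is close in spirit to MAF scheduling. To the best of our knowledge, neither group identifies the optimal coefficient of $M$. Several of these works allow non-identical sources or unknown post-change parameters, which we do not.

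Scanning by repeated sequential tests also appears in search problems, in which the anomaly is present from the start \cite{dragalin,lai-search}. For one source, skipping samples for a time that depends on the undershoot of the detection statistic is due to Banerjee and Veeravalli \cite{bv}.

Several of our tools are classical. The identities behind Lemma~\ref{lem:age} are those of \cite{pt09} and \cite{moustakides}, applied to a controlled experiment. Starting a detector from a quasi-stationary law is Pollak's device \cite{pollak85}. Linearizing a ratio goes back to \cite{dinkelbach}, and pricing a shared resource is the relaxation of \cite{whittle}. Ladder heights are used for average-cost impulse control in \cite{cs}. For MAF scheduling in AoI problems, see also \cite{kadota}. We take the approach of \cite{aoi}, but our proofs do not use its theorems.

\section{System Model}

There are $M\geq2$ sources. In slot $t=1,2,\dots$, the sensor selects a source $J_t$ and obtains a sample $X_t$. Let $\mathcal F_t$ be generated by the samples up to time $t$ and by any independent randomization used up to that time. A {\it policy} consists of $\mathcal F_{t-1}$-measurable selections $J_t$ and an alarm time $T\geq1$, which is a stopping time.

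Under $\Pp_\infty$ there is no change, and each sample has density $f_0$ given the past. Under $\Pp_{j,\nu}$, with $\nu\geq0$, source $j$ changes after time $\nu$. That is, given the past, $X_t$ has density $f_1$ if $J_t=j$ and $t>\nu$, and density $f_0$ otherwise. The two distributions are known, distinct and mutually absolutely continuous.

We measure the delay of a policy in two ways:
\begin{enumerate}
\item {\it Pollak's criterion} \cite{pollak85}, which averages over the pre-change history:
\begin{align}
\DP\triangleq\max_j\sup_{\nu}\E_{j,\nu}\left[T-\nu\mid T>\nu\right],
\end{align}
where the supremum is over $\nu$ with $\Pp_\infty(T>\nu)>0$.
\item {\it Lorden's criterion} \cite{lorden71}, which takes the worst history:
\begin{align}
\DL\triangleq\max_j\sup_{\nu}\operatorname*{ess\,sup}\E_{j,\nu}\left[(T-\nu)^+\mid\mathcal F_\nu\right].
\end{align}
\end{enumerate}
For $\omega\in\{\mathrm P,\mathrm L\}$, the problem is to find
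\begin{align}\label{eq:main}
D^\omega_*(M,\gamma)\triangleq\inf\left\{D^\omega:\ \E_\infty[T]\geq\gamma\right\},
\end{align}
where the infimum is over all policies.

The answer is expressed through a random walk. Let $L\triangleq f_1(X)/f_0(X)$, and let $S_n$ be the sum of $n$ independent copies of $\log L$, with $S_0=0$. We write $\Pp_i$ and $\E_i$ when the samples have density $f_i$. We assume that $\E_1[(\log L)^2]<\infty$, and put $I\triangleq\E_1[\log L]>0$. Define
\begin{align}
\tau\triangleq\min\{n\geq1:S_n<0\},\qquad Z\triangleq e^{S_\tau}\in(0,1),
\end{align}
and let
\begin{align}
\mu\triangleq\E_0[\tau],\quad q\triangleq\E_0[Z],\quad m_k\triangleq1-\E_0[Z^k].
\end{align}
Here $\mu<\infty$ and $q=\Pp_1(\tau<\infty)=1-m_1$; see Appendix~\ref{app:facts}. Thus, if a source is sampled until $S_n<0$, then $\mu$ is the mean time spent on a normal source, and $q$ is the probability of leaving a changed one. The two constants of this paper are
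\begin{align}\label{eq:kappas}
\kP\triangleq\frac{\mu\, m_2}{2m_1^2},\qquad\kL\triangleq\frac{\mu}{m_1}.
\end{align}
Since $m_1<m_2<2m_1$, we have $\kL/2<\kP<\kL$.

Logarithms are natural. The letter $C$ denotes a finite positive constant that {\it depends only on $f_0$ and $f_1$}, and may change from line to line.

\section{The Single Source Case}\label{sec:single}

In this section, we follow one source $j$ under an arbitrary policy whose alarm time $T$ is bounded. We write
\begin{align}
u_j(t)&\triangleq\ind\{J_{t+1}=j\},\nonumber\\
N&\triangleq\E_\infty[T],\qquad n_j\triangleq\E_\infty\sum_{t<T}u_j(t),
\end{align}
where sums over $t<T$ start at $t=0$.

\subsection{Detection Delay as an Average Age}

Let $L_{j,t}$ be $f_1(X_t)/f_0(X_t)$ if $J_t=j$, and $1$ otherwise. Define $a_j(0)=b_j(0)=1$ and
\begin{align}
a_j(t)&=1+L_{j,t}\,a_j(t-1),\label{eq:a}\\
b_j(t)&=\max\{1,\ L_{j,t}\,b_j(t-1)\}.\label{eq:b}
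\end{align}
These are versions of the Shiryaev--Roberts and CUSUM statistics. We call $a_j$ the {\it age} of source $j$. Indeed, if the likelihood ratio of every sample were a constant in $[0,1)$, then (\ref{eq:a}) would be the recursion for the expected AoI over a channel with that erasure probability. The following lemma is proved in Appendix~\ref{app:age}.

\begin{lemma}\label{lem:age}
For every source $j$, we have $\E_\infty[a_j(T)]=1+N$ and
\begin{align}
\DP\geq\frac{\E_\infty\sum_{t<T}a_j(t)}{N},\qquad
\DL\geq\frac{\E_\infty\sum_{t<T}b_j(t)}{\E_\infty[b_j(T)]}.
\end{align}
\end{lemma}

The area under the age curve has two parts. The part accumulated while the source is sampled will account for the term $(\log\gamma)/I$. The part accumulated while it is idle will account for the term linear in $M$, and is the subject of the rest of this section.

\subsection{Pollak's Criterion}

Denote the idle area by
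\begin{align}
R_j\triangleq\E_\infty\sum_{t<T}a_j(t)\left(1-u_j(t)\right).
\end{align}

We begin with an informal calculation, which only serves to suggest the right inequality. Consider the analog of the {\it threshold-greedy} policies of \cite{aoi}: wait until the age reaches a large threshold $h$, and then sample without interruption until it is below $h$ again. Neglecting the unit increments during sampling, the age drops to $hZ$ after $\tau$ samples. On average, an epoch then has $\mu$ samples, idle time $hm_1$, and idle area $h^2m_2/2$. If each sample has price $w$, the cost per idle slot is
\begin{align}
\frac{h^2m_2/2+w\mu}{hm_1}.
\end{align}
The threshold $h$ minimizes this ratio, with minimum value $\lambda$, when
\begin{align}\label{eq:price}
w=\frac{m_2}{2\mu}h^2,\qquad\lambda=\frac{m_2}{m_1}h.
\end{align}
As in \cite{dinkelbach,aoi}, optimality of the ratio $\lambda$ amounts to nonnegativity of the linearized cost $R_j+wn_j-\lambda(N-n_j)$. The next theorem establishes this for all policies, up to a discretization term and a boundary term. Its proof is in Appendix~\ref{app:single}.

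\begin{theorem}\label{thm:singleP}
For every $h>0$, with $w$ and $\lambda$ as in (\ref{eq:price}),
\begin{align}
R_j+wn_j-\left(\lambda-\tfrac12\right)&(N-n_j)\nonumber\\
&\geq-Ch^2\log\left(e+\frac{1+N}{h}\right).
\end{align}
\end{theorem}

\subsection{Lorden's Criterion}

The statistic $b_j$ is always at least $1$, so its idle area is at least the idle time. What needs to be controlled is the denominator $\E_\infty[b_j(T)]$ in Lemma~\ref{lem:age}. It increases only through the reflection in (\ref{eq:b}), which adds $1-Z$ at the end of each epoch of $\tau$ samples. This gives the next theorem, also proved in Appendix~\ref{app:single}.

\begin{theorem}\label{thm:singleL}
With $K_j\triangleq\E_\infty[b_j(T)]$, we have
\begin{align}
K_j\leq\frac{n_j}{\kL}+C\log(e+K_j).
\end{align}
\end{theorem}

\section{The Multiple Sources Case}

We now solve problem (\ref{eq:main}). Our policies are built from {\it visits}. Given an alarm level $A>0$, a visit samples one source in consecutive slots and keeps the sum $S$ of the log-likelihood ratios, starting from $0$. If $S\geq A$, the alarm is raised. If $S<0$, the visit ends with outcome $Z=e^S$, and the scheduling policy selects the source of the next visit.

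The lower bounds involve the quantity
\begin{align}
\varepsilon(M,\gamma)\triangleq1+\frac{M^2}{\gamma}\log\left(e+\frac{\gamma}{M}\right)+\log\left(1+\frac{M^3}{\gamma}\right).
\end{align}
It decreases in $\gamma$, is less than $3$ if $\gamma\geq M^3$, and is $o(M+\log\gamma)$ whenever $\gamma/M\rightarrow\infty$.

\subsection{Pollak's Criterion}

Threshold-greedy policies for different sources would compete for the sensor. We avoid such conflicts by measuring ages on a clock that stands still during visits.

\begin{definition}[MAF Policy]\label{def:maf}
Each source has a normalized age in $(0,1]$, which equals $1$ for the source being visited. When a visit ends with outcome $Z$, the normalized age of that source is set to $Z$. All normalized ages are then raised by a common amount until the largest equals $1$, and a source attaining this value is visited next.
\end{definition}

A source that has been cleared only narrowly is therefore revisited sooner. The policy uses $A=\max\{\log\gamma,A_0\}$ for a constant $A_0$, and starts from an explicit random state that is given in Appendix~\ref{app:achP}. We now state the main result. The lower bound is proved in Appendix~\ref{app:convP}, and the upper bound in Appendix~\ref{app:achP}.

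\begin{theorem}\label{thm:P}
For all $M\geq2$ and $\gamma\geq M$,
\begin{align}
-C\varepsilon(M,\gamma)\leq\DP_*(M,\gamma)-\frac{\log\gamma}{I}-\kP M\leq C,
\end{align}
and the MAF policy achieves the upper bound. In particular, uniformly over $M\geq2$ and $\gamma\geq M^3$,
\begin{align}
\DP_*(M,\gamma)=\frac{\log\gamma}{I}+\kP M+O(1).
\end{align}
\end{theorem}

Next, consider the {\it RR policy}, which visits the sources in cyclic order. This is the rule of \cite{xmm}, apart from the treatment of a sum that is exactly $0$. Define
\begin{align}\label{eq:kRR}
\kR\triangleq\mu\left(\frac12+\frac{q}{1-q}\right)=\kP+\frac{\mu\operatorname{Var}_0(Z)}{2m_1^2}.
\end{align}
The proof of the following theorem is in Appendix~\ref{app:RR}.

\begin{theorem}\label{thm:RR}
Let $\gamma\geq M^3$. For every alarm level with $\E_\infty[T]\geq\gamma$, the RR policy has
\begin{align}
\DP\geq\frac{\log\gamma}{I}+\kL M-C.
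\end{align}
If the order of the sources is randomized at time $0$, the same bound holds with $\kR$ in place of $\kL$.
\end{theorem}

Hence the RR policy loses a term linear in $M$, and randomizing its order does not repair this unless $Z$ is deterministic. The first expression in (\ref{eq:kRR}) is the coefficient of $M$ in the AoI of RR scheduling in \cite[Theorem~5]{aoi}, with mean attempt duration $\mu$ and erasure probability $q$. In that model, all attempts look the same to a sensor without feedback. Here the outcome $Z$ tells the sensor how conclusive a visit was, and the variance term in (\ref{eq:kRR}) reflects this information.

\subsection{Lorden's Criterion}

Under Lorden's criterion, the change may occur while a normal source is being visited and its sum happens to be close to $A$. The sensor must then be able to leave that source quickly.

\begin{definition}[RR Policy with Early Exit]\label{def:rr}
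The sources are visited in cyclic order. A visit also ends, without an alarm, as soon as its sum is more than $B$ below the maximum that the sum has reached in that visit.
\end{definition}

We use $A=\log\gamma$ and $B=2\log(A+M)+B_0$, where $B_0$ is a sufficiently large constant. The next theorem is proved in Appendix~\ref{app:L}.

\begin{theorem}\label{thm:L}
For all $M\geq2$ and $\gamma\geq M$,
\begin{align}
-C\left(\varepsilon(M,\gamma)+\log M\right)&\leq\DL_*(M,\gamma)-\frac{\log\gamma}{I}-\kL M\nonumber\\
&\leq C\log(M+\log\gamma),
\end{align}
and the RR policy with early exit achieves the upper bound.
\end{theorem}

By Theorems~\ref{thm:P} and~\ref{thm:L}, for either criterion,
\begin{align}
\frac{D_*^\omega(M,\gamma)}{(\log\gamma)/I+\kappa_\omega M}\rightarrow1\quad\text{as }\frac{\gamma}{M}\rightarrow\infty,
\end{align}
with no other condition on $M$. The condition says only that the sensor can scan all the sources many times between false alarms.

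\section{Numerical Results}

The constants are elementary for exponential samples. Let $f_0$ and $f_1$ have rates $1$ and $1+\eta$, with $\eta>0$, so that $\log L=\log(1+\eta)-\eta X$. By the memoryless property, $-S_\tau$ is exponential with mean $\eta$ under $\Pp_0$. Hence $m_k=k\eta/(1+k\eta)$, and Wald's identity gives $\mu=\eta/(\eta-\log(1+\eta))$. Therefore,
\begin{align}
\kL&=\frac{1+\eta}{\eta-\log(1+\eta)},\nonumber\\
\kP&=\frac{1+\eta}{1+2\eta}\,\kL,\qquad\kR=\frac{2+\eta}{2+2\eta}\,\kL.
\end{align}
Table~\ref{tab} evaluates these formulas.

\begin{table}[h]
\centering
\caption{Coefficient of $M$ in the delay, for exponential samples.}
\label{tab}
\begin{tabular}{c|ccc}
$\eta$&$\kP$&$\kR$&$\kL$\\\hline
$0.5$&$11.90$&$13.22$&$15.87$\\
$1$&$4.35$&$4.89$&$6.52$\\
$3$&$1.42$&$1.55$&$2.48$\\
$9$&$0.79$&$0.82$&$1.49$
\end{tabular}
\end{table}

For $\eta=1$, $M=100$ and $\gamma=10^6$, the classical term $(\log\gamma)/I$ is about $72$, while $\kP M\approx435$ and $\kL M\approx652$. The term determined in this paper is thus much the larger one. For this value of $\eta$, MAF scheduling lowers the coefficient of $M$ by at least one third relative to RR scheduling in a fixed order, and by at least one ninth relative to a random order.

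\section{Conclusions}

The minimum detection delay of a sensor shared by $M$ sources has been characterized by treating the delay as an average age and optimizing over renewal epochs. Under Pollak's criterion, MAF scheduling has been shown to be optimal up to an additive constant, uniformly in $M$ and $\gamma\geq M^3$. Under Lorden's criterion, RR scheduling with early exit has been shown to be optimal up to a logarithmic term, with a strictly larger cost per source.

The exact order of that logarithmic term remains open. Other directions are non-identical sources, several samples per slot, and unknown post-change distributions.

\appendix

\subsection{Standard Facts on Random Walks}\label{app:facts}

Let $\beta\triangleq\E_0[\sqrt L]$, which is less than $1$ since $f_0\neq f_1$. Besides Wald's identity, we use the following.

(F1) By Markov's inequality, $\Pp_0(S_n\geq-x)\leq e^{x/2}\beta^n$. Hence $\Pp_0(\tau>n)\leq\beta^n$, and under $\Pp_0$ the mean time for the walk to fall below $-x$, for $x\geq0$, is at most $C(1+x)$.

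(F2) For a stopping time $\sigma$ and an event $E\subseteq\{\sigma<\infty\}$ determined at time $\sigma$, we have $\Pp_1(E)=\E_0[e^{S_\sigma};E]$. Hence $\Pp_1(\tau<\infty,Z\in dz)=z\,\Pp_0(Z\in dz)$. Also, for $x>0$, both $\Pp_0(S_n\geq x\text{ for some }n)$ and $\Pp_1(S_n\leq-x\text{ for some }n)$ are at most $e^{-x}$.

(F3) Under $\Pp_0$, let $F$ be the law of $\log L$, let $F_-$ be the law of $S_\tau$, and let $F_+$ be the defective law of the walk at the first $n\geq1$ with $S_n\geq0$. Denote the total mass of $F_+$ by $|F_+|$. The Wiener--Hopf factorization and the duality lemma \cite[Ch.~XII]{feller} state that
\begin{align}\label{eq:WH}
F+F_+*F_-=F_++F_-,\qquad\mu\,(1-|F_+|)=1.
\end{align}
By (F2), $\int e^xF_+(dx)\leq1$.

(F4) Under $\Pp_1$, the mean overshoot of the walk at its first passage of any positive level is at most $\E_1[(\log L)^2]/I$ \cite{lorden70}.

\subsection{Proof of Lemma~\ref{lem:age}}\label{app:age}

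For $t\geq\nu$, the density of $\Pp_{j,\nu}$ with respect to $\Pp_\infty$ on $\mathcal F_t$ is $\Lambda(\nu,t)\triangleq\prod_{s=\nu+1}^tL_{j,s}$. Given $\mathcal F_\nu$-measurable weights $k(\nu)\in[0,1]$, let $c(t)\triangleq\sum_{\nu=0}^tk(\nu)\Lambda(\nu,t)$. Then $c(t)=L_{j,t}c(t-1)+k(t)$, so that $c(t)-\sum_{\nu\leq t}k(\nu)$ is a zero-mean $\Pp_\infty$-martingale. Since $T$ is bounded,
\begin{align}\label{eq:mart}
\E_\infty[c(T)]=\E_\infty\sum_{\nu=0}^Tk(\nu).
\end{align}
Writing $(T-\nu)^+=\sum_{t\geq\nu}\ind\{T>t\}$ and changing measure in each term gives
\begin{align}\label{eq:area}
\sum_{\nu\geq0}\E_{j,\nu}\left[k(\nu)(T-\nu)^+\right]=\E_\infty\sum_{t<T}c(t).
\end{align}

For $k\equiv1$ we have $c=a_j$. Then (\ref{eq:mart}) equals $1+N$, and the left side of (\ref{eq:area}) is at most $\DP\sum_\nu\Pp_\infty(T>\nu)=\DP N$.

For $k=k_j$, where $k_j(0)\triangleq1$ and
\begin{align}\label{eq:k}
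k_j(t)\triangleq\left(1-L_{j,t}b_j(t-1)\right)^+,\quad t\geq1,
\end{align}
we have $c=b_j$. Conditioning on $\mathcal F_\nu$ bounds the left side of (\ref{eq:area}) by $\DL\E_\infty\sum_{\nu<T}k_j(\nu)$. By (\ref{eq:mart}), this is at most $\DL\E_\infty[b_j(T)]$.

\subsection{Proofs of Theorems~\ref{thm:singleP} and~\ref{thm:singleL}}\label{app:single}

A general policy may interrupt an epoch at any time. The following lemma turns a bound per epoch into a bound per sample. Let $\Pi_k$ be a product of $k$ independent copies of $Z$ under $\Pp_0$, with $\Pi_0=1$. Note that $\sum_{k\geq0}\E[\Pi_k^i]=1/m_i$ for $i=1,2$.

\begin{lemma}\label{lem:pot}
Let $g$ be nondecreasing and concave on $[0,\infty)$, with $0\leq g(x)\leq\min\{x,\bar g\}$ and $\bar g\leq1$. Then
\begin{align}
H(r)\triangleq\sum_{k\geq0}\E\left[g(r\Pi_k)\right]
\end{align}
is nondecreasing and concave, $0\leq H(r)\leq C\log(e+r)$, and
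\begin{align}
\E_0[H(rL)]-H(r)\geq-\bar g/\mu,\quad\forall r>0.
\end{align}
\end{lemma}

\begin{IEEEproof}
Monotonicity and concavity hold term by term. The $k$th term is at most $\min\{1,rq^k\}$, which gives the growth bound. By the definition of $H$,
\begin{align}
\int H(xe^y)F_-(dy)=H(x)-g(x),\quad\forall x>0.
\end{align}
Now integrate $y\mapsto H(re^y)$ against both sides of the first identity in (\ref{eq:WH}). The term $\int H(re^y)F_+(dy)$ appears on both sides, and it is finite by (F3). Cancelling it leaves
\begin{align}
\E_0[H(rL)]-H(r)&=\int g(re^y)F_+(dy)-g(r)\nonumber\\
&\geq-g(r)\left(1-|F_+|\right)\geq-\bar g/\mu,
\end{align}
because $F_+$ is supported on $[0,\infty)$ and $g$ is nondecreasing.
\end{IEEEproof}

To prove Theorem~\ref{thm:singleP}, take
\begin{align}
g(x)=\frac{m_2}{2}\left(1-\left((1-x)^+\right)^2\right),\qquad\bar g=\frac{m_2}{2}.
\end{align}
Since $g'$ is bounded and $\sum_k\E[\Pi_k]<\infty$, we may differentiate term by term:
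\begin{align}
H'(r)=m_2\sum_{k\geq0}\E\left[\Pi_k(1-r\Pi_k)^+\right]\geq\frac{m_2}{m_1}-r.
\end{align}
Let $\Phi(a)\triangleq h^2H(a/h)$, so that $\Phi'(a)\geq\lambda-a$. In an idle slot that starts at age $a$,
\begin{align}
\Phi(a+1)-\Phi(a)\geq\lambda-a-\tfrac12.
\end{align}
In a sampled slot, monotonicity and Lemma~\ref{lem:pot} give
\begin{align}
\E_0[\Phi(1+La)]-\Phi(a)\geq-\frac{h^2m_2}{2\mu}=-w.
\end{align}
Summing over $t<T$, and using $\Phi(1)\geq0$, we get
\begin{align}
\E_\infty[\Phi(a_j(T))]\geq\left(\lambda-\tfrac12\right)(N-n_j)-R_j-wn_j.
\end{align}
By concavity and Lemma~\ref{lem:age}, the left side is at most $\Phi(1+N)$. The growth bound on $H$ completes the proof.

To prove Theorem~\ref{thm:singleL}, take $g(x)=m_1\min\{x,1\}$ and $\bar g=m_1$. Then $H(r)=r$ on $[0,1]$. Hence, with $k_j$ as in (\ref{eq:k}),
\begin{align}
H(b_j(t))=H\left(L_{j,t}b_j(t-1)\right)+k_j(t).
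\end{align}
Summing over $t$, and using Lemma~\ref{lem:pot} and (\ref{eq:mart}), we get
\begin{align}
\E_\infty[H(b_j(T))]-1\geq(K_j-1)-\frac{m_1}{\mu}n_j.
\end{align}
Finally, $\E_\infty[H(b_j(T))]\leq H(K_j)\leq C\log(e+K_j)$.

\subsection{Proof of Theorem~\ref{thm:P}: Lower Bound}\label{app:convP}

Consider a policy with $\E_\infty[T]\geq\gamma$. Replacing $T$ by $\min\{T,n\}$ increases neither $\DP$ nor $\DL$. We may thus assume that $T$ is bounded, with $N\geq\gamma/2\geq M/2$. Put $\varepsilon\triangleq\varepsilon(M,N)$, and note that $\varepsilon\leq2\varepsilon(M,\gamma)$. It suffices to show that
\begin{align}\label{eq:goal}
\DP\geq\frac{\log N}{I}+\kP M-C\varepsilon.
\end{align}
In doing so, we may assume that $\DP\leq(\log N)/I+\kP M$, and hence that
\begin{align}\label{eq:Dsmall}
1+\DP\leq C\left(M+\log(e+N/M)\right).
\end{align}

In this subsection, $\E$ stands for $\E_\infty$. Define the normalized idle and sampled areas
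\begin{align}
\bar R\triangleq\frac{\sum_jR_j}{MN},\qquad\bar U\triangleq\frac{\sum_j\E\sum_{t<T}a_j(t)u_j(t)}{MN}.
\end{align}
By Lemma~\ref{lem:age}, $\DP\geq\bar R+\bar U$.

\subsubsection{The idle area}
Apply Theorem~\ref{thm:singleP} with $h=(M-1)\kL$, for which $w=\kP(M-1)^2$ and $\lambda=2\kP(M-1)$. Summing over $j$ and using $\sum_jn_j=N$ gives
\begin{align}\label{eq:idle}
\bar R&\geq\kP\frac{(M-1)^2}{M}-\frac12-C\frac{M^2}{N}\log\left(e+\frac NM\right)\nonumber\\
&\geq\kP M-C\varepsilon.
\end{align}

\subsubsection{The sampled area}
Let $\psi(x)\triangleq x\log x$. We have $\E_0[\psi(La)]=\psi(a)+Ia$ and $\psi(x+1)-\psi(x)\leq1+\log(1+x)$. Moreover, for $a\geq1$, Jensen's inequality gives $\E_0[\log(1+La)]\leq\log(1+a)\leq1+\log a$. Hence the conditional mean of $\psi(a_j(t+1))-\psi(a_j(t))$ is at most $Ia_j(t)u_j(t)+2+\log a_j(t)$. With $\Psi\triangleq\sum_j\E[\psi(a_j(T))]\geq0$, it follows that
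\begin{align}\label{eq:psi}
\frac{\Psi}{MN}\leq I\bar U+2+\frac{\sum_j\E\sum_{t<T}\log a_j(t)}{MN}.
\end{align}

We bound the last term first. The conditional mean increment of $\sqrt{a_j(t)}$ is at most $1-(1-\beta)u_j(t)\sqrt{a_j(t)}$. Since $a_j(T)\geq a_j(0)$, we obtain
\begin{align}
\E\sum_{t<T}u_j(t)\sqrt{a_j(t)}\leq\frac{N}{1-\beta}.
\end{align}
By the Cauchy--Schwarz inequality, the corresponding sum over the idle slots of all sources is at most $MN\sqrt{\bar R}$. By Jensen's inequality, the last term in (\ref{eq:psi}) is therefore at most
\begin{align}\label{eq:logs}
2\log\left(\frac1{1-\beta}+\sqrt{\bar R}\right)\leq\log(1+\bar R)+C.
\end{align}

Next, we bound $\Psi$ from below. For $i\neq j$, at most one of the two sources is sampled in any slot. Thus $a_i(t+1)a_j(t+1)$ has conditional mean $(1+a_i(t))(1+a_j(t))$, and Lemma~\ref{lem:age} gives
\begin{align}
\E[a_i(T)a_j(T)]&=1+N+\E\sum_{t<T}\left(a_i(t)+a_j(t)\right)\nonumber\\
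&\leq2N(1+\DP).
\end{align}
Let $s\triangleq\sum_j\E[a_j(T)]=M(1+N)$ and $v\triangleq\sum_j\E[\sqrt{a_j(T)}]$. Then
\begin{align}
v^2\leq\E\Big[\Big(\sum_j\sqrt{a_j(T)}\Big)^2\Big]\leq s+M^2\sqrt{2N(1+\DP)}.
\end{align}
Since $\psi(a)=2a\log(a/\sqrt a)$, the log-sum inequality yields $\Psi\geq2s\log(s/v)$. Consequently,
\begin{align}\label{eq:terminal}
\frac{\Psi}{MN}\geq\frac{\Psi}{s}&\geq\log s-\log\left(1+\sqrt{\frac{2M^2(1+\DP)}{N}}\right)\nonumber\\
&\geq\log(MN)-C\varepsilon,
\end{align}
where the last step uses (\ref{eq:Dsmall}) and the definition of $\varepsilon$.

\subsubsection{Combining the two}
By (\ref{eq:psi}), (\ref{eq:logs}) and (\ref{eq:terminal}),
\begin{align}
\DP\geq\frac{\log N}{I}+\bar R-\frac1I\log\frac{1+\bar R}{M}-C\varepsilon.
\end{align}
Write $\bar R=\kP M+x$, so that $(1+\bar R)/M\leq1+\kP+x^+$. If $x\leq0$, then (\ref{eq:goal}) follows from (\ref{eq:idle}). If $x>0$, it follows from $x-I^{-1}\log(1+\kP+x)\geq-C$.

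\subsection{Proof of Theorem~\ref{thm:P}: Upper Bound}\label{app:achP}

We first bound the time spent on the changed source. The lemma covers the visits of both Definition~\ref{def:maf}, for which $B=\infty$, and Definition~\ref{def:rr}.

\begin{lemma}\label{lem:visits}
There is a constant $B_0$ such that the following holds whenever $2\log(A+M)+B_0\leq B\leq\infty$. Suppose that i.i.d.\ samples from $f_1$ drive a sequence of visits until the alarm is raised. The sequence may begin with the remainder of a visit that is in progress, in any state. Let $n$ be the number of samples, and let $V$ be the number of {\it fresh} visits, that is, visits other than this remainder. Then
\begin{align}
\E[n]\leq\frac AI+C,\qquad\E[V]\leq\frac1{m_1}+\frac CM.
\end{align}
\end{lemma}

\begin{IEEEproof}
Each visit has finite mean length, and each fresh visit raises the alarm with the same positive probability. Hence both means are finite.

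Regard the samples as part of an infinite i.i.d.\ sequence. Call an index $i\leq n$ {\it bad} if the walk formed by samples $i,i+1,\dots$ ever falls below $-B$. The event $\{i\leq n\}$ depends only on earlier samples. By (F2), the mean number of bad indices is thus at most $e^{-B}\E[n]$.

The {\it gain} of a visit is the sum of the log-likelihood ratios of its samples in this sequence. Suppose that a visit ends without an alarm and has a nonnegative gain. Then it ended by early exit. Since it did not qualify for early exit in its starting state, it must have reached a new maximum and then fallen by more than $B$. It therefore contains a bad index, and its gain is less than $A$. The visit that raises the alarm gains at most $A$ plus an overshoot. Wald's identity, together with (F4) applied to each visit, now gives
\begin{align}\label{eq:wald}
I\,\E[n]\leq A+C(1+\E[V])+Ae^{-B}\E[n].
\end{align}
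A fresh visit has a negative gain with probability at most $q$. Counting the three kinds of fresh visits gives
\begin{align}\label{eq:V}
\E[V]\leq1+q\,\E[V]+e^{-B}\E[n].
\end{align}
Substituting (\ref{eq:V}) into (\ref{eq:wald}) yields $(I-(A+C)e^{-B})\E[n]\leq A+C$. Here $(A+C)e^{-B}\leq Ce^{-B_0}/(A+M)$, which is at most $I/2$ if $B_0$ is large. The bound on $\E[n]$ follows. Then $e^{-B}\E[n]\leq C/M$, and (\ref{eq:V}) gives the bound on $\E[V]$.
\end{IEEEproof}

\subsubsection{The initial state}
Let $\sigma\triangleq\min\{n\geq1:S_n\notin[0,A)\}$ be the length of a visit, and let $p\triangleq\Pp_0(S_\sigma\geq A)$. By (F2), $p\leq e^{-A}\leq1/\gamma$. On $\{S_\sigma<0\}$ we have $\sigma=\tau$.

Fix $\theta_0>0$ with $e^{\theta_0}\beta<1$, and define $A_0$ by $1-e^{-A_0}=e^{-\theta_0}$. By (F1), the function $\theta\mapsto\E_0[e^{\theta\sigma};S_\sigma<0]$ is finite and continuous on $[0,\theta_0]$. It equals $1-p$ at $0$, and is at least $e^\theta(1-p)$. Hence there is a $\theta\in[0,\theta_0]$ with
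\begin{align}\label{eq:theta}
\E_0[e^{\theta\sigma};S_\sigma<0]=1,\qquad e^{-\theta}\geq1-p.
\end{align}
Define a probability law $G$ on $(0,1)$ by
\begin{align}
G(dy)\triangleq\E_0\left[e^{\theta\sigma};\ S_\sigma<0,\ 1-Z\in dy\right],
\end{align}
and let $\bar G(y)\triangleq G((y,1))$ and $m_G\triangleq\int_0^1\bar G(y)dy$.

The law $G$ is obtained from the $\Pp_0$-law of $1-Z$ by removing mass $p$ and adding mass $p$. Their tail functions, and thus their means, differ by at most $p$. It follows that
\begin{align}\label{eq:TV}
\int_0^1\left|\frac{\bar G(y)}{m_G}-\frac{\Pp_0(1-Z>y)}{m_1}\right|dy\leq\frac{2p}{m_1}.
\end{align}

Let $y_i$ be one minus the normalized age of source $i$. The state of the policy between slots is $(\xi,S)$. Here $\xi=(J,(y_i)_{i\neq J})$, $J$ is the source to be sampled next, and $S$ is the current sum of its visit. Let $\pi$ be the law of $\xi$ under which $J$ is uniform and, given $J$, the $y_i$ are i.i.d.\ with density $\bar G/m_G$. Define the measure
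\begin{align}
\rho(ds)\triangleq\sum_{n\geq0}e^{\theta n}\Pp_0(S_n\in ds,\ \sigma>n).
\end{align}
{\it The policy draws its initial $\xi$ from $\pi$, and independently draws its initial $S$ from $\rho$, normalized.} The mass of $\rho$ is at least $1$, and is finite by (F1). Since $s\leq2e^{s/2}$, the initial sum has mean at most $2\sum_n(e^{\theta_0}\beta)^n\leq C$.

\subsubsection{Quasi-stationarity}
We first show that $\pi$ is preserved when a visit ends with $1-Z$ drawn independently from $G$. In this step, $y_J$ is set to $1-Z$. The minimum $u$ of all $M$ values, which is almost surely attained at a unique source $j'$, is then subtracted from each of them. Denote the new values by $y_i'$, with $y'_{j'}=0$. Summing over the old source $J$, the density of the new $\xi$ at $(j',(y_i')_{i\neq j'})$ is
\begin{align}
\frac{1}{Mm_G^{M-1}}\sum_{J=1}^M\int_{u>0}\prod_{i\neq J}\bar G(y_i'+u)\,G(y_J'+du).
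\end{align}
For almost every $(y_i')$, no two of the functions $u\mapsto\bar G(y_i'+u)$ have a common jump. By the product rule, the sum is then the total decrease of $\prod_{i=1}^M\bar G(y_i'+u)$ over $u>0$. Since $\bar G(0)=1$, this decrease is $\prod_{i\neq j'}\bar G(y_i')$, as required.

Now apply one slot of the $\Pp_\infty$-dynamics to $\pi\otimes\rho$, and discard the mass that raises the alarm. The visits that continue contribute
\begin{align}
\pi\otimes\sum_{n\geq1}e^{\theta(n-1)}\Pp_0(S_n\in\cdot\,,\sigma>n)=e^{-\theta}\pi\otimes(\rho-\delta_0),
\end{align}
where $\delta_0$ is the unit mass at $0$. For the visits that end, $1-Z$ is distributed according to $e^{-\theta}G$, independently of $\xi$. They thus contribute $e^{-\theta}\pi\otimes\delta_0$. The total is $e^{-\theta}\pi\otimes\rho$.

Consequently, $\Pp_\infty(T>\nu)=e^{-\theta\nu}\geq(1-p)^\nu$ by (\ref{eq:theta}), so that $\E_\infty[T]\geq1/p\geq\gamma$. Moreover, given $T>\nu$, the state at time $\nu$ has the initial law. Hence $\DP=\max_j\E_{j,0}[T]$.

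\subsubsection{The delay}
Work under $\Pp_{j,0}$, and give each source its own independent sequence of samples. Suppress the alarms at the sources $i\neq j$, so that their visits continue until the sum is negative. This can only increase $T$.

Define {\it virtual time} as the total amount by which the normalized ages have been raised. Source $i$ is first visited at virtual time $y_i$, with $y_J=0$, and a visit with outcome $Z$ is followed by the next visit to that source $1-Z$ units later. Given the initial source $J$, the virtual schedules of different sources are therefore independent.

Let $\Delta$ be the virtual time of the visit to $j$ that raises the alarm. Let $W_i(x)$ be the total number of samples in the visits to $i$ at virtual times in $[0,x]$. Lemma~\ref{lem:visits} gives
\begin{align}\label{eq:decomp}
\E_{j,0}[T]\leq\frac AI+C+\sum_{i\neq j}\E[W_i(\Delta)],
\end{align}
and given $J$, the variable $\Delta$ is independent of each process $W_i$ with $i\neq j$.

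By (F2), the mean number of fresh visits to $j$ is at most $1/m_1$, and each adds at most $\E_0[Z(1-Z)]$ to $\Delta$ on average. If $J\neq j$, then (\ref{eq:TV}) shows that the mean of $y_j$ is at most $\E_0[(1-Z)^2]/(2m_1)+Cp$. In that case,
\begin{align}\label{eq:Delta}
\E[\Delta\mid J]&\leq\frac{\E_0[(1-Z)^2]+2\E_0[Z(1-Z)]}{2m_1}+Cp\nonumber\\
&=\frac{m_2}{2m_1}+Cp.
\end{align}
If $J=j$, then $\E[\Delta\mid J]\leq1+\E_0[Z(1-Z)]/m_1\leq2$.

The visits to a source $i\notin\{j,J\}$ form a delayed renewal process, whose gaps lie in $(0,1)$ and have mean $m_1$. The mean number of renewals in $[0,x]$ is at most $(1+x)/m_1$ for every initial delay. It is exactly $x/m_1$ if the delay has the stationary density $\Pp_0(1-Z>y)/m_1$. The length of each visit has mean $\mu$, and is independent of its virtual time. By (\ref{eq:TV}),
\begin{align}\label{eq:W}
\E[W_i(x)\mid J]\leq\kL x+Cp(1+x).
\end{align}
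For $i=J\neq j$, the initial visit has mean length at most $C$, by (F1) and the bound on the mean of the initial sum. Thus $\E[W_J(x)\mid J]\leq C(1+x)$.

The event $\{J=j\}$ has probability $1/M$, so it contributes at most $C$ to the sum in (\ref{eq:decomp}). Using (\ref{eq:Delta}) and (\ref{eq:W}) on its complement, we conclude that
\begin{align}
\DP\leq\frac AI+M\kL\frac{m_2}{2m_1}+C(1+Mp).
\end{align}
Since $Mp\leq M/\gamma\leq1$ and $A\leq\log\gamma+A_0$, this is the claimed bound.

\subsection{Proof of Theorem~\ref{thm:RR}}\label{app:RR}

Define $\sigma$ and $p$ as in Appendix~\ref{app:achP}, for the alarm level in use. Visits are i.i.d.\ under $\Pp_\infty$, so $\gamma\leq\E_0[\sigma]/p\leq\mu/p$. Thus $p\leq\mu/\gamma$. By the Cauchy--Schwarz inequality and (F1),
\begin{align}
\E_0[\sigma]\geq\mu-\E_0[\tau;S_\sigma\geq A]\geq\mu-C\sqrt p.
\end{align}
By (F2), $q'\triangleq\Pp_1(S_\sigma<0)=\E_0[Z;S_\sigma<0]$ lies in $[q-p,q]$. The divergence between the laws of a visit under $\Pp_1$ and $\Pp_0$ is $I\,\E_1[\sigma]$. The data processing inequality therefore gives
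\begin{align}
I\,\E_1[\sigma]\geq(1-q')\log\frac1p-\log2\geq m_1\log\gamma-C.
\end{align}

Suppose that $r$ sources precede $j$ in the first round, and put $r_1=r$ and $r_k=M-1$ for $k\geq2$. Under $\Pp_{j,0}$, the $k$th visit to $j$, and each of the $r_k$ visits just before it, takes place with probability at least
\begin{align}
(q')^{k-1}(1-p)^{kM}\geq q^{k-1}(1-CkMp).
\end{align}
Summing the mean lengths of these visits, we get
\begin{align}
\E_{j,0}[T]\geq{}&\sum_{k\geq1}q^{k-1}\left(\frac{m_1\log\gamma}{I}+r_k\mu\right)\nonumber\\
&-C\left(1+M\sqrt p+Mp(M+\log\gamma)\right)\nonumber\\
\geq{}&\frac{\log\gamma}{I}+\mu\left(r+\frac{Mq}{1-q}\right)-C,
\end{align}
where we used $p\leq\mu/\gamma$ and $\gamma\geq M^3$. For a fixed order, some source has $r=M-1$. For a random order, some source has $\E[r]\geq(M-1)/2$. These give the two claims.

\subsection{Proof of Theorem~\ref{thm:L}}\label{app:L}

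\subsubsection{Lower bound}
As in Appendix~\ref{app:convP}, we may assume that $T$ is bounded, with $N\geq\gamma/2\geq M/2$. Let $K\triangleq\sum_jK_j$. In each slot, only the sampled source can have $k_j(t)>0$. Hence (\ref{eq:mart}) gives $K\leq M+N$. Summing Theorem~\ref{thm:singleL} over $j$ and using the concavity of the logarithm, we obtain
\begin{align}
K\leq\bar K\triangleq\frac{N}{\kL}+CM\log\left(e+\frac NM\right).
\end{align}

Since $-\psi(x)\leq1-x$ on $(0,1]$, we have
\begin{align}
\psi(b_j(t))\leq\psi\left(L_{j,t}b_j(t-1)\right)+k_j(t).
\end{align}
Summing over $t$ and $j$, and using the convexity of $\psi$, gives
\begin{align}
I\sum_j\E_\infty\sum_{t<T}b_j(t)u_j(t)&\geq\sum_j\E_\infty[\psi(b_j(T))]-K\nonumber\\
&\geq K\log\frac KM-K.
\end{align}
The idle slots add at least $(M-1)N$ to the total area under the curves $b_j$. Lemma~\ref{lem:age} now gives
\begin{align}\label{eq:Llow}
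\DL\geq\frac{(M-1)N}{K}+\frac1I\left(\log\frac KM-1\right).
\end{align}

Put $\alpha\triangleq(M-1)N/\bar K$ and $x\triangleq\bar K/K\geq1$. By the definition of $\bar K$, we have $\alpha\geq\kL M-C\varepsilon(M,N)$. Since $N\geq M/2$, we also have $\alpha\geq1/C$, and hence $\alpha(x-1)-I^{-1}\log x\geq-C$. Thus (\ref{eq:Llow}) yields
\begin{align}
\DL&\geq\alpha+\frac1I\log\frac{\bar K}{M}-C\nonumber\\
&\geq\kL M+\frac1I\log\frac{\gamma}{M}-C\varepsilon(M,\gamma).
\end{align}

\subsubsection{Upper bound}
Under $\Pp_\infty$, the visits of Definition~\ref{def:rr} are i.i.d. Each takes at least one slot, and raises the alarm with probability at most $e^{-A}=1/\gamma$. Hence $\E_\infty[T]\geq\gamma$.

Fix $j$, $\nu$, and a history up to time $\nu$ with $T>\nu$. Treat any later alarm at a source other than $j$ as an ordinary end of a visit, which can only increase $T$. If the visit in progress is not at $j$, then it ends no later than when its sum falls more than $B$ below its value at time $\nu$. By (F1), this takes at most $C(1+B)$ slots on average.

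Lemma~\ref{lem:visits} applies to the samples taken from $j$ after time $\nu$. Each of the $V$ fresh visits to $j$ is preceded by at most $M-1$ fresh visits to other sources. These have mean length at most $\mu$, and are independent of the samples from $j$. Therefore,
\begin{align}
\E_{j,\nu}[T-\nu\mid\mathcal F_\nu]&\leq\frac AI+C(1+B)+M\mu\left(\frac1{m_1}+\frac CM\right)\nonumber\\
&\leq\frac{\log\gamma}{I}+\kL M+C\log(M+\log\gamma).
\end{align}
This holds for every $j$, $\nu$ and history, which proves the theorem.

\begin{thebibliography}{99}

\bibitem{lorden71}
G.~Lorden, ``Procedures for reacting to a change in distribution,'' {\it Ann. Math. Statist.}, vol.~42, 1971.

\bibitem{pollak85}
M.~Pollak, ``Optimal detection of a change in distribution,'' {\it Ann. Statist.}, vol.~13, 1985.

\bibitem{xmm}
Q.~Xu, Y.~Mei, and G.~V. Moustakides, ``Optimum multi-stream sequential change-point detection with sampling control,'' {\it IEEE Trans. Inf. Theory}, vol.~67, 2021.

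\bibitem{aoi}
A.~Arafa, J.~Yang, S.~Ulukus, and H.~V. Poor, ``Timely status updating over erasure channels using an energy harvesting sensor: Single and multiple sources,'' {\it IEEE Trans. Green Commun. Netw.}, vol.~6, 2022.

\bibitem{xumei}
Q.~Xu and Y.~Mei, ``Asymptotic optimality theory for active quickest detection with unknown postchange parameters,'' {\it Sequential Anal.}, vol.~42, 2023.

\bibitem{gopalan}
A.~Gopalan, B.~Lakshminarayanan, and V.~Saligrama, ``Bandit quickest changepoint detection,'' in {\it Proc. NeurIPS}, 2021.

\bibitem{vfm}
V.~V. Veeravalli, G.~Fellouris, and G.~V. Moustakides, ``Quickest change detection with controlled sensing,'' {\it IEEE J. Sel. Areas Inf. Theory}, vol.~5, 2024.

\bibitem{cft}
A.~Chaudhuri, G.~Fellouris, and A.~Tajer, ``Round robin active sequential change detection for dependent multi-channel data,'' {\it IEEE Trans. Inf. Theory}, vol.~70, 2024.

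\bibitem{lms}
K.~Liu, Y.~Mei, and J.~Shi, ``An adaptive sampling strategy for online high-dimensional process monitoring,'' {\it Technometrics}, vol.~57, 2015.

\bibitem{zhangmei}
W.~Zhang and Y.~Mei, ``Bandit change-point detection for real-time monitoring high-dimensional data under sampling control,'' {\it Technometrics}, vol.~65, 2023.

\bibitem{dragalin}
V.~Dragalin, ``A simple and effective scanning rule for a multi-channel system,'' {\it Metrika}, vol.~43, 1996.

\bibitem{lai-search}
L.~Lai, H.~V. Poor, Y.~Xin, and G.~Georgiadis, ``Quickest search over multiple sequences,'' {\it IEEE Trans. Inf. Theory}, vol.~57, 2011.

\bibitem{bv}
T.~Banerjee and V.~V. Veeravalli, ``Data-efficient quickest change detection in minimax settings,'' {\it IEEE Trans. Inf. Theory}, vol.~59, 2013.

\bibitem{pt09}
M.~Pollak and A.~G. Tartakovsky, ``Optimality properties of the Shiryaev--Roberts procedure,'' {\it Statist. Sinica}, vol.~19, 2009.

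\bibitem{moustakides}
G.~V. Moustakides, ``Optimal stopping times for detecting changes in distributions,'' {\it Ann. Statist.}, vol.~14, 1986.

\bibitem{dinkelbach}
W.~Dinkelbach, ``On nonlinear fractional programming,'' {\it Management Sci.}, vol.~13, 1967.

\bibitem{whittle}
P.~Whittle, ``Restless bandits: Activity allocation in a changing world,'' {\it J. Appl. Probab.}, vol.~25A, 1988.

\bibitem{cs}
S.~Christensen and T.~Sohr, ``A solution technique for L\'evy driven long term average impulse control problems,'' {\it Stochastic Process. Appl.}, vol.~130, 2020.

\bibitem{kadota}
I.~Kadota, A.~Sinha, E.~Uysal-Biyikoglu, R.~Singh, and E.~Modiano, ``Scheduling policies for minimizing age of information in broadcast wireless networks,'' {\it IEEE/ACM Trans. Netw.}, vol.~26, 2018.

\bibitem{feller}
W.~Feller, {\it An Introduction to Probability Theory and Its Applications}, vol.~II, 2nd~ed. Wiley, 1971.

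\bibitem{lorden70}
G.~Lorden, ``On excess over the boundary,'' {\it Ann. Math. Statist.}, vol.~41, 1970.

\end{thebibliography}

\end{document}
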